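\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\MRG}{\mathcal{MRG}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vg}{\vec{\gamma}}
\newcommand{\va}{\vec{\alpha}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mod}{\mathrm{Mod}_g}
\newcommand{\Stab}{\mathrm{Stab}_0(\vg)}
\newcommand{\Kon}{\mathrm{Kon}}
\DeclareMathOperator{\JS}{JS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}

\begin{document}

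\title[Critical graphs via intersection numbers]{Equidistribution of critical graphs via intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arana-Herrera and Calderon proved that the rescaled critical graphs of the Jenkins--Strebel differentials of long multi-curves on a fixed Riemann surface equidistribute to the Kontsevich measure. We give a short proof of their theorem, for all multi-curves and in its simultaneous form. The only dynamical input is mixing of the Teichm\"uller geodesic flow, and the only geometric estimate is an elementary inequality between ratios of intersection numbers. The proof also shows that the twist parameters equidistribute.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection*{Overview.}
A simple closed multi-curve $\alpha$ on a closed Riemann surface $X$ determines a quadratic differential $\JS(X,\alpha)$, whose flat metric consists of one horizontal cylinder of height one for each component of $\alpha$ \cite{Jen57,Str84,HM79}. The cylinders are attached to a metric ribbon graph, the \emph{critical graph}. Arana-Herrera and Calderon \cite{AC25} determined what this graph looks like for a long random multi-curve of a given topological type. After rescaling, its law converges to the Kontsevich measure, whatever $X$ is.

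Their proof has five main ingredients. Delaunay triangulations and train tracks show that few of the differentials come near the multiple zero locus. The Avila--Gou\"ezel--Yoccoz (AGY) metric \cite{AGY06} controls the critical graphs of the others. A theorem of Forni \cite{For21} gives equidistribution of horoballs. The Hubbard--Masur function of \cite{ABEM12} transfers this to the moduli space of Riemann surfaces. Finally, Mirzakhani's curve count \cite{Mir08b} supplies the normalization.

The proof given here replaces all five by the classical mixing theorem of Masur and Veech, together with the following fact: adding the same positive number to the numerator and denominator of a positive fraction moves it towards $1$.

\subsection*{Main result.}
We begin with the case that needs the least notation. Let $S_g$ be a closed oriented surface of genus $g\geq 2$, with mapping class group $\Mod$ and Teichm\"uller space $\mathcal{T}_g$. Let $\va$ be an oriented non-separating simple closed curve and $X\in\mathcal{T}_g$. The critical graph of $\JS(X,\alpha)$ has genus $g-1$ and two boundary components, labeled by the sides of $\va$. The length of each is the extremal length $\Ext_X(\alpha)$. Dividing the metric by this number gives a point $\Xi^1(X,\va)$ of the moduli space $\MRG_{g-1,2}(1,1)$ of such graphs with unit boundary lengths. This space carries the Kontsevich measure $\eta_\Kon$, of total mass $c_g$. Write
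\[
s(X,\vg,L):=\#\{\va\in\Mod\cdot\vg \mid \Ext_X(\alpha)\leq L^2\}.
\]

\begin{theorem}[Arana-Herrera--Calderon]\label{thm:intro}
For every oriented non-separating simple closed curve $\vg$ and every $X\in\mathcal{T}_g$, in the weak-$\star$ topology,
\[
\lim_{L\to\infty}\frac{1}{s(X,\vg,L)}\sum_{\substack{\va\in\Mod\cdot\vg\\ \Ext_X(\alpha)\leq L^2}}\delta_{\Xi^1(X,\va)}=\frac{\eta_\Kon}{c_g}.
\]
\end{theorem}

We prove this as a special case of Theorem \ref{thm:main}, which allows any multi-curve and also records the projective class of $\alpha$. That statement comprises Theorems 1.1, 6.2 and 6.12 of \cite{AC25}.\footnote{Numbered references to \cite{AC25} are to the arXiv version of May 2023.} Mirzakhani's asymptotics for $s(X,\vg,L)$ and the equidistribution of the twists of the cylinders come out of the same argument.

\subsection*{Main ideas of proof.}
We regard a quadratic differential as the pair $(\beta,\lambda)$ of its vertical and horizontal foliations. The Masur--Veech measure is then a product, and the Teichm\"uller flow is $g_t(\beta,\lambda)=(e^t\beta,e^{-t}\lambda)$. We measure the distance between two differentials by the ratios
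\[
\frac{i(\beta,\zeta)+s\cdot i(\lambda,\zeta)}{i(\beta',\zeta)+s\cdot i(\lambda',\zeta)},
\]
where $\zeta$ is a measured foliation and $s\in\{1,2\}$. The resulting metric is defined across all strata. By the fact about fractions, the forward flow does not increase distances when $\beta=\beta'$, and the backward flow does not increase them when $\lambda=\lambda'$.

The forward inequality turns mixing into equidistribution of unstable leaves. The backward inequality shows that a small change in the vertical foliation of $\JS(X,\alpha/L)$ has a small effect on the rescaled flat surface, uniformly in $\alpha$. We may therefore average each term of our count over nearby vertical foliations. The averaged count unfolds to an integral over one unstable leaf, whose limit we know.

A small perturbation can change the combinatorial type of a critical graph, and \cite[\S\S3--4]{AC25} is devoted to ruling this out for most $\alpha$. We do not need to rule it out. We prove equidistribution for the whole rescaled flat surface and pass to its critical graph only at the end, when the multiple zero locus is simply a null set of the limit measure.

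\subsection*{Related results.}
Counting by averaging, unfolding and mixing goes back to Margulis \cite{Mar04}; see also Eskin--McMullen \cite{EM93} and, for the use of global product coordinates, Roblin \cite{Rob03}. We share this outline with \cite{AC25} and its hyperbolic predecessor \cite{AC22}. A footnote in \cite[\S5]{AC25} already points out that mixing can replace Forni's theorem, as in work of Eskin, Mirzakhani and Mohammadi \cite[\S3]{EMM22}. What we add is the metric above, whose form is modeled on Kerckhoff's formula for the Teichm\"uller distance \cite{Ker80}, and the choice to average over vertical foliations instead of Riemann surfaces.

Our identification of the limit measure follows the idea of \cite[Proposition 5.5]{AC25}, which is to compare integer points; see also \cite{Nor10,Ara20,DGZZ21}. We include a full proof. Erlandsson and Souto \cite{ES24} use geodesic currents to find the distribution of the lengths of the components of a random multi-curve. Their limit, like ours, is expressed through the Thurston measure modulo the stabilizer of the multi-curve.

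\subsection*{Organization of paper.}
The classical results we use are stated in \S\ref{sec:prelim}. The metric is constructed in \S\ref{sec:metric}. In \S\ref{sec:horo} we relate the Thurston and Kontsevich measures and show that unstable leaves equidistribute. The general theorem is stated and proved in \S\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Outline of this section.}
We fix notation and state the four theorems on which the proof rests, due to Gardiner--Masur, Hubbard--Masur, Masur and Veech, and Kontsevich. Throughout, $h:=6g-6$.

\subsection*{Singular measured foliations.}
See \cite{FLP79,PH92} for the following facts. The space $\MF$ of measured foliations on $S_g$, including $0$, is homeomorphic to $\RR^h$, and its projectivization $\PMF$ is compact. The intersection number $i(\cdot,\cdot)$ is continuous, and homogeneous in each variable. One has $\lambda_n\to\lambda$ if and only if $i(\lambda_n,\zeta)\to i(\lambda,\zeta)$ for all $\zeta\in\MF$.

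Let $\MF(\ZZ)$ be the set of integrally weighted simple multi-curves. The \emph{Thurston measure} is the weak-$\star$ limit
\begin{equation}\label{eq:thurston}
\mu:=\lim_{L\to\infty}L^{-h}\sum_{\lambda\in\MF(\ZZ)}\delta_{\lambda/L}.
\end{equation}
It is a $\Mod$-invariant Radon measure of full support, and $\mu(tA)=t^h\mu(A)$. Almost every foliation has only three-pronged singularities and no saddle connections.

A pair $(\beta,\lambda)\in\MF\times\MF$ \emph{binds} if $i(\beta,\zeta)+i(\lambda,\zeta)>0$ for all $\zeta\neq0$. This is an open condition. We write $\MF(\lambda)$ for the set of $\beta$ such that $(\beta,\lambda)$ binds.

\subsection*{Quadratic differentials.}
Let $\cQ$ be the bundle of non-zero holomorphic quadratic differentials over $\mathcal{T}_g$. The group $\Mod$ acts on it properly discontinuously. Each $q\in\cQ$ has a vertical foliation $\Re(q)$, a horizontal foliation $\Im(q)$, and an area $\|q\|=i(\Re(q),\Im(q))$.

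\begin{theorem}[\cite{GM91}]\label{thm:GM}
The map $(\Re,\Im)$ is a $\Mod$-equivariant homeomorphism from $\cQ$ onto the set of binding pairs.
\end{theorem}

From now on we write $q=(\beta,\lambda)$. Stretching this flat surface horizontally by a factor $t$ gives $(t\beta,\lambda)$. The Teichm\"uller flow $g_t(\beta,\lambda)=(e^t\beta,e^{-t}\lambda)$ preserves area and commutes with $\Mod$.

\begin{theorem}[\cite{HM79}]\label{thm:HM}
For every $X\in\mathcal{T}_g$, the map $\Im$ is a homeomorphism from the vector space of holomorphic quadratic differentials on $X$ onto $\MF$.
\end{theorem}

We fix $X$ for the rest of the paper and write the inverse map as
\[
\JS(X,\lambda)=(\lambda^*,\lambda).
\]
The map $\lambda\mapsto\lambda^*$ is continuous and $(t\lambda)^*=t\lambda^*$ for $t>0$. The extremal length of $\lambda$ is $\Ext_X(\lambda)=\|\JS(X,\lambda)\|$.

\subsection*{Measures on quotients.}
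Let a group $\Gamma$ act properly discontinuously on a manifold $Y$, preserving a Radon measure $m$. We identify functions on $Y/\Gamma$ with invariant functions on $Y$ and set $\int_{Y/\Gamma}F\,dm:=\int_Y\chi F\,dm$. Here $\chi\geq0$ is any \emph{cutoff function}, meaning a Borel function with $\sum_{\phi\in\Gamma}\chi\circ\phi=1$ almost everywhere. For $\psi\in L^1(Y)$ and bounded invariant $F$ we then have the unfolding formula
\begin{equation}\label{eq:unfold}
\int_Y\psi F\,dm=\int_{Y/\Gamma}\Big(\sum_{\phi\in\Gamma}\psi\circ\phi\Big)F\,dm.
\end{equation}
This convention accounts for all finite stabilizers, including the hyperelliptic involution in genus two.

\subsection*{The Masur--Veech measure.}
Up to normalization, the Masur--Veech measure on $\cQ$ is $\nu:=\mu\otimes\mu$ \cite{Mir08a}. Indeed, both are scaling limits of counts of square-tiled surfaces, which are exactly the binding pairs of integral multi-curves \cite{Ara20}.

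Multiplying both foliations by $t$ multiplies area by $t^2$ and $\nu$ by $t^{2h}$. Let $\cQ^1\mathcal{M}_g$ be the moduli space of unit area differentials, and use the area $a$ to write $\cQ/\Mod=\RR_{>0}\times\cQ^1\mathcal{M}_g$. Then $\nu=d(a^h)\otimes\nu^1$ for a measure $\nu^1$ on $\cQ^1\mathcal{M}_g$.

\begin{theorem}[\cite{Mas82,Vee86}]\label{thm:MV}
The measure $\nu^1$ has finite total mass $b_g$, and the flow $g_t$ is mixing with respect to $\nu^1/b_g$.
\end{theorem}

For $\Phi\in C_c(\cQ/\Mod)$ define $\overline\Phi\in C_c(\RR_{>0})$ by $\overline\Phi(a):=b_g^{-1}\int\Phi(a,\cdot)\,d\nu^1$. Then for every $\psi\in L^1(\cQ,\nu)$,
\begin{equation}\label{eq:mixing}
\lim_{t\to\infty}\int_{\cQ}\psi(q)\,\big(\Phi(g_tq)-\overline\Phi(\|q\|)\big)\,d\nu(q)=0.
\end{equation}
To see this, pass to the quotient by \eqref{eq:unfold}, apply mixing for almost every fixed $a$, and integrate in $a$ by dominated convergence.

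\subsection*{Metric ribbon graphs.}
Fix an ordered, oriented simple closed multi-curve $\vg=(\vg_1,\dots,\vg_k)$. Dropping the arrow denotes the underlying element $\gamma\in\MF(\ZZ)$, with all weights equal to $1$. Let $\Stab\subseteq\Mod$ be the subgroup preserving every component and its orientation. The cut surface $\Sigma:=S_g\setminus\gamma$ may be disconnected. It has $2k$ boundary components, labeled by the sides of the $\vg_j$.

Let $\MRG$ be the moduli space of metric ribbon graphs, with all valences at least three, that thicken to the labeled surface $\Sigma$ and give the two sides of each $\vg_j$ the same length $\ell_j$. Let $\MRG(\bl)$ be the slice with given $\bl=(\ell_1,\dots,\ell_k)$, and let $\MRG^1$ be the subspace where $\ell_1+\dots+\ell_k=1$. The latter is denoted $\MRG(S_g\setminus\vg;\Delta)$ in \cite{AC25}.

The slice $\MRG(\bl)$ is a product of moduli spaces, one for each component of $\Sigma$. Each factor carries the volume measure of Kontsevich's symplectic form $\omega_\Kon$, and their product is the \emph{Kontsevich measure} $\eta_\Kon^{\bl}$. It lives on the cells of trivalent graphs $G$. As usual, each cell has weight $1/|\Aut(G)|$, where automorphisms preserve the boundary labels. We need only one property of $\omega_\Kon$.

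\begin{theorem}[{\cite[Appendix C]{Kon92}}]\label{thm:Kon}
Consider a connected trivalent ribbon graph of genus $g'$, with edge lengths $x_e$ and boundary lengths $p_1,\dots,p_n$. Then
\[
\omega_\Kon^{3g'-3+n}\wedge dp_1\wedge\dots\wedge dp_n=\pm\, C\bigwedge\nolimits_e dx_e,
\]
where $C>0$ depends only on $g'$ and $n$.
\end{theorem}

For $A\subseteq\MRG^1$, let $\cone(A)\subseteq\MRG$ consist of the graphs in $A$ rescaled by all factors in $(0,1]$. The \emph{fibered Kontsevich measure} on $\MRG^1$ is
\begin{equation}\label{eq:fibered}
\mathring\eta_\Kon(A):=\int_{\RR_{>0}^k}\eta_\Kon^{\bl}\big(\cone(A)\cap\MRG(\bl)\big)\,\ell_1\cdots\ell_k\,d\bl,
\end{equation}
and $m_{\vg}$ denotes its total mass. This is \cite[Definition 5.3]{AC25} up to a constant factor, which cancels in $\mathring\eta_\Kon/m_{\vg}$. When $k=1$, homogeneity shows that $\mathring\eta_\Kon$ is a multiple of the Kontsevich measure on $\MRG^1=\MRG(1)$.

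\subsection*{Critical graphs.}
For $\beta\in\MF(\gamma)$, the flat surface $(\beta,\gamma)$ consists of $k$ horizontal cylinders of height one. They are attached to the union of the horizontal saddle connections, which is the critical graph $\Xi(\beta)\in\MRG$. The area of the surface is $i(\beta,\gamma)=\ell_1+\dots+\ell_k$. Hence $\Xi$ induces a map $\Xi^1\colon\cH\to\MRG^1$ on the \emph{horosphere}
\[
\cH:=\{\beta\in\MF(\gamma)\mid i(\beta,\gamma)=1\}/\Stab.
\]
Write $\langle\beta\rangle\in\cH$ for the class of $\beta/i(\beta,\gamma)$. More generally, for $\va=\phi\vg$ with $\phi\in\Mod$, and $\beta\in\MF(\alpha)$, set
\[
\langle\beta,\va\rangle:=\langle\phi^{-1}\beta\rangle\in\cH.
\]
This does not depend on the choice of $\phi$ or on the scale of $\beta$. It is the flat surface $(\beta,\alpha)$ with its cylinders labeled, rescaled horizontally to have unit area. In particular, the critical graph of $\JS(X,\alpha)$ with its metric divided by $\Ext_X(\alpha)$ is
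\begin{equation}\label{eq:graph}
\Xi^1(X,\va)=\Xi^1(\langle\alpha^*,\va\rangle).
\end{equation}

\section{Uniform geometric estimates}\label{sec:metric}

\subsection*{Outline of this section.}
We construct a metric on $\cQ$ for which the Teichm\"uller flow does not expand stable leaves, and its inverse does not expand unstable leaves. Proposition \ref{prop:metric} is the only geometric estimate in the paper.

\subsection*{A metric from intersection numbers.}
For $q=(\beta,\lambda)$ and $q'=(\beta',\lambda')$ in $\cQ$ define
\[
d(q,q'):=\max_{[\zeta]\in\PMF}\ \max_{s\in\{1,2\}}\left|\log\frac{i(\beta,\zeta)+s\cdot i(\lambda,\zeta)}{i(\beta',\zeta)+s\cdot i(\lambda',\zeta)}\right|.
\]

\begin{proposition}\label{prop:metric}
The function $d$ is a $\Mod$-invariant metric inducing the topology of $\cQ$. Moreover, for every $t\geq0$:
\begin{enumerate}
\item if $\beta=\beta'$, then $d(g_tq,g_tq')\leq d(q,q')$;
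\item if $\lambda=\lambda'$, then $d(g_{-t}q,g_{-t}q')\leq d(q,q')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both pairs bind, so the fraction is a positive continuous function of $(q,q',[\zeta])$. Since $\PMF$ is compact, $d$ is finite and continuous. Invariance, symmetry and the triangle inequality are clear.

Suppose $d((\beta_n,\lambda_n),(\beta,\lambda))\to0$. Then $i(\beta_n,\zeta)+s\cdot i(\lambda_n,\zeta)$ converges to $i(\beta,\zeta)+s\cdot i(\lambda,\zeta)$ for every $\zeta$ and for $s=1,2$. Taking linear combinations gives $\lambda_n\to\lambda$ and $\beta_n\to\beta$. So $d$ separates points and induces the topology.

If $\beta=\beta'$, the fraction for the pair $(g_tq,g_tq')$ equals
\[
\frac{e^{2t}\,i(\beta,\zeta)+s\cdot i(\lambda,\zeta)}{e^{2t}\,i(\beta,\zeta)+s\cdot i(\lambda',\zeta)}.
\]
It is obtained from the fraction for $(q,q')$ by adding $(e^{2t}-1)\,i(\beta,\zeta)\geq0$ to the numerator and the denominator. It therefore lies between that fraction and $1$. This proves (1). For (2), the number added is $(e^{2t}-1)\,s\cdot i(\lambda,\zeta)$.
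\end{proof}

\subsection*{Uniform continuity.}
We will apply Proposition \ref{prop:metric} to test functions through the usual compactness argument.

\begin{lemma}\label{lem:uc}
Let $\Gamma\subseteq\Mod$ be a subgroup and $Z\subseteq\cQ$ a closed $\Gamma$-invariant set. Then every $F\in C_c(Z/\Gamma)$ is uniformly continuous on $(Z,d)$.
\end{lemma}

\begin{proof}
Choose a compact $K\subseteq Z$ such that $F$ vanishes outside $\Gamma K$. Suppose that $d(q_n,q_n')\to0$ while $|F(q_n)-F(q_n')|\geq\varepsilon>0$. One point of each pair, say $q_n$, lies in $\Gamma K$. After translating the pairs by elements of $\Gamma$ and passing to a subsequence, $q_n\to q\in K$. Then $q_n'\to q$ as well, contradicting the continuity of $F$.
\end{proof}

\section{Horosphere measures}\label{sec:horo}

\subsection*{Outline of this section.}
We equip $\cH$ with a finite measure and show that it projects to the fibered Kontsevich measure. We then deduce from mixing that unstable leaves equidistribute.

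\subsection*{The Thurston and Kontsevich measures.}
The map $\beta\mapsto(i(\beta,\gamma),\langle\beta\rangle)$ identifies $\MF(\gamma)/\Stab$ with $\RR_{>0}\times\cH$. Define a measure on $\cH$ by $\sigma(A):=\mu((0,1]\times A)$. By homogeneity,
\begin{equation}\label{eq:polar}
\mu=d(a^h)\otimes\sigma\quad\text{on }\MF(\gamma)/\Stab.
\end{equation}

\begin{proposition}\label{prop:Kon}
The measure $\sigma$ is finite and non-zero, the map $\Xi^1$ is continuous on an open subset of $\cH$ of full measure, and
\[
\frac{\Xi^1_*\sigma}{\sigma(\cH)}=\frac{\mathring\eta_\Kon}{m_{\vg}}.
\]
\end{proposition}

\begin{proof}
\emph{Cylinder coordinates.} Let $G$ be a trivalent spine of $\Sigma$. It has $-3\chi(\Sigma)=h$ edges. Let $p\colon\RR^h\to\RR^{2k}$ be the linear map taking edge lengths to boundary lengths. Let $D\cong\RR^k$ be the subspace of $\RR^{2k}$ on which the two sides of each $\vg_j$ have a common length $\ell_j$. Put $C_G:=\RR^h_{>0}\cap p^{-1}(D)$, and discard those $G$ for which this cone is empty.

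We claim that $p(\ZZ^h)$ is the lattice $P$ of integer vectors whose sum over the boundary of each component of $\Sigma$ is even. An edge with boundary components $a,b$ on its two sides maps to $\be_a+\be_b\in P$. If $a,b,c$ surround a vertex, then
\[
2\be_a=(\be_a+\be_b)+(\be_a+\be_c)-(\be_b+\be_c),
\]
so $p(\ZZ^h)\supseteq2\ZZ^{2k}$. Modulo $2$, the vectors $\be_a+\be_b$ generate $P$, because each component of $G$ has a connected dual graph. This proves the claim. Note that $P$ does not depend on $G$. Also $p$ is onto, so $\dim C_G=h-k$.

The complement of $G$ in $S_g$ consists of $k$ annuli. Cut each along a fixed arc joining vertices on its two sides. Given $(x,\tau)\in C_G\times\RR^k$, give $G$ the edge lengths $x$ and make the $j$-th cut annulus the Euclidean parallelogram spanned by $(\ell_j,0)$ and $(\tau_j,1)$. The result is a quadratic differential $(\beta(x,\tau),\gamma)$. Let $U_G$ be the set of $\beta\in\MF(\gamma)$ whose critical graph is isotopic to $G$ in $\Sigma$. Every $\beta\in U_G$ arises from exactly one pair $(x,\tau)$: the critical graph gives $x$, and $\tau_j$ is the horizontal displacement along the $j$-th arc.

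The bijection $C_G\times\RR^k\to U_G$ is continuous and commutes with scaling. By invariance of domain, it is a homeomorphism onto an open subset of $\MF$. Moreover, $\beta(x,\tau)\in\MF(\ZZ)$ if and only if the surface is tiled by unit squares with its zeros at corners, which happens if and only if $(x,\tau)$ is an integer vector. So the sums in \eqref{eq:thurston} are Riemann sums in these coordinates, and
\[
\mu=d_Gx\,d\tau\quad\text{on }U_G.
\]
Here $d_Gx$ is the Lebesgue measure on $p^{-1}(D)$ for which $\ZZ^h\cap p^{-1}(D)$ has covolume one.

Almost every $\beta$ is three-pronged with no saddle connections, and so admits no Whitehead move. For such $\beta\in\MF(\gamma)$, the differential $(\beta,\gamma)$ has simple zeros. Thus the disjoint open sets $U_G$ cover almost all of $\MF(\gamma)$. On each of them $\Xi$ is the continuous map $(x,\tau)\mapsto(G,x)$. This gives the continuity statement.

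\emph{Passing to the quotient.} The $\Stab$-orbits of isotopy classes of trivalent spines correspond to the finitely many isomorphism classes of labeled trivalent ribbon graphs of the type of $\Sigma$. The stabilizer of $G$ is an extension of $\Aut(G)$ by the group $\ZZ^k$ of Dehn twists about the $\gamma_j$, which act by $\tau_j\mapsto\tau_j\pm\ell_j$. Choose one $G$ in each orbit. The function equal to $1/|\Aut(G)|$ on the part of each chosen $U_G$ where $0\leq\tau_j<\ell_j$ for all $j$, and to zero elsewhere, is a cutoff function. Hence, for Borel $A\subseteq\MRG^1$,
\begin{equation}\label{eq:cells}
\Xi^1_*\sigma(A)=\sum_G\frac{1}{|\Aut(G)|}\int_{C_G}\one_{\cone(A)}(G,x)\,\ell_1\cdots\ell_k\,d_Gx.
\end{equation}
The integrands vanish unless $\sum_ex_e=\sum_j\ell_j\leq1$, so $\sigma$ is finite. It is non-zero because $\MF(\gamma)$ is open and non-empty.

\emph{Comparing Lebesgue measures.} Let $\kappa$ be the Lebesgue measure on the fibers of $p$ normalized by the lattice $\ZZ^h\cap\ker p$. For a rational subspace $V\subseteq\RR^{2k}$, the lattice $\ZZ^h\cap p^{-1}(V)$ maps onto $P\cap V$. The Lebesgue measure it normalizes is therefore the product of $\kappa$ with the Lebesgue measure on $V$ normalized by $P\cap V$. The second factor does not depend on $G$.

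Take $V=\RR^{2k}$ and apply Theorem \ref{thm:Kon} to each component of $G$. This shows that on every fiber the Kontsevich volume is $\kappa$ times a constant independent of $G$ and of the fiber. Now take $V=D$. This shows that $d_Gx$ is the product of the Kontsevich volume and $d\bl$, again up to a constant independent of $G$. So \eqref{eq:cells} is a constant multiple of \eqref{eq:fibered}.
\end{proof}

\subsection*{Equidistribution of unstable leaves.}
Proposition \ref{prop:metric}(1) lets us run Margulis's thickening argument without reference to strata.

\begin{proposition}\label{prop:leaf}
For every $\Phi\in C_c(\cQ/\Mod)$ and every $w\in L^1(\MF(\gamma),\mu)$,
\[
\lim_{t\to\infty}\int w(\beta)\,\Phi(g_t(\beta,\gamma))\,d\mu(\beta)=\int w(\beta)\,\overline\Phi(i(\beta,\gamma))\,d\mu(\beta).
\]
\end{proposition}

\begin{proof}
Put $E_t(q):=\Phi(g_tq)-\overline\Phi(\|q\|)$. These functions are uniformly bounded, so we may assume that $w$ vanishes outside a compact set $K\subseteq\MF(\gamma)$.

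Let $\varepsilon>0$. By Lemma \ref{lem:uc} there is $\delta>0$ such that $|\Phi(q)-\Phi(q')|<\varepsilon$ whenever $d(q,q')<\delta$. Since $K$ is compact, $\gamma$ has a relatively compact open neighborhood $U\subseteq\MF$ such that $K\times U\subseteq\cQ$ and, for all $(\beta,\lambda)\in K\times U$,
\[
d\big((\beta,\lambda),(\beta,\gamma)\big)<\delta,\qquad\big|\overline\Phi(i(\beta,\lambda))-\overline\Phi(i(\beta,\gamma))\big|<\varepsilon.
\]
Proposition \ref{prop:metric}(1) gives $|E_t(\beta,\lambda)-E_t(\beta,\gamma)|<2\varepsilon$ on $K\times U$ for all $t\geq0$. With $\psi(\beta,\lambda):=w(\beta)\one_U(\lambda)/\mu(U)$, it follows that
\[
\left|\int w(\beta)\,E_t(\beta,\gamma)\,d\mu(\beta)\right|\leq\left|\int_{\cQ}\psi\,E_t\,d\nu\right|+2\varepsilon\|w\|_1.
\]
The first term on the right tends to $0$ by \eqref{eq:mixing}, and $\varepsilon$ is arbitrary.
\end{proof}

\section{Equidistribution of critical graphs}\label{sec:main}

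\subsection*{Outline of this section.}
We state the general theorem and a weighted count that implies it. We then average the count over vertical foliations and unfold the average, which reduces the count to Proposition \ref{prop:leaf}.

\subsection*{From equidistribution to counting.}
Define a measure on $\PMF$ by
\[
\mu^X(A):=\mu\big(\{\lambda\neq0\mid\Ext_X(\lambda)\leq1,\ [\lambda]\in A\}\big),
\]
and let $\Lambda\in(0,\infty)$ be its total mass. This is the Hubbard--Masur constant of \cite{AC25}; we will not need to know that it is independent of $X$. The function $s(X,\vg,L)$ is defined as in \S\ref{sec:intro}.

\begin{theorem}\label{thm:main}
For every ordered, oriented simple closed multi-curve $\vg$ on $S_g$ and every $X\in\mathcal{T}_g$,
\[
\lim_{L\to\infty}\frac{1}{s(X,\vg,L)}\sum_{\substack{\va\in\Mod\cdot\vg\\ \Ext_X(\alpha)\leq L^2}}\delta_{[\alpha]}\otimes\delta_{\Xi^1(X,\va)}=\frac{\mu^X}{\Lambda}\otimes\frac{\mathring\eta_\Kon}{m_{\vg}}
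\]
in the weak-$\star$ topology on $\PMF\times\MRG^1$. In particular, the graphs $\Xi^1(X,\va)$ equidistribute to $\mathring\eta_\Kon/m_{\vg}$.
\end{theorem}

Theorem \ref{thm:intro} is the last assertion for a single non-separating curve. For functions $u$ on $\MF\setminus\{0\}$ and $f$ on $\cH$, consider the weighted count
\[
c_L(u,f):=L^{-h}\sum_{\va\in\Mod\cdot\vg}u(\alpha/L)\,f(\langle\alpha^*,\va\rangle).
\]

\begin{theorem}\label{thm:count}
Let $u\in C_c(\MF\setminus\{0\})$ be non-negative. Let $f$ be either a non-negative function in $C_c(\cH)$ or the constant $1$. Then
\[
\lim_{L\to\infty}c_L(u,f)=\frac{1}{b_g}\int u\,d\mu\int f\,d\sigma.
\]
\end{theorem}

\subsection*{Averaging counts.}
For a non-negative $\psi\in C_c(\cQ)$ define the averaged count
\[
I_L(\psi,f):=L^{-h}\sum_{\va\in\Mod\cdot\vg}\int_{\MF(\alpha)}\psi(\beta,\alpha/L)\,f(\langle\beta,\va\rangle)\,d\mu(\beta).
\]

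\begin{proposition}\label{prop:average}
Let $u$ and $f$ be as in Theorem \ref{thm:count}, and let $\varepsilon>0$. There is a non-negative $\psi\in C_c(\cQ)$ with $\int\psi\,d\nu=\int u\,d\mu$ such that, for all $L\geq1$,
\[
|c_L(u,f)-I_L(\psi,f)|\leq\varepsilon\,I_L(\psi,1).
\]
\end{proposition}

\begin{proof}
Choose $R>r>0$ such that $r<\Ext_X<R$ on the support of $u$, and let
\[
Z:=\{(\beta,\gamma)\in\cQ\mid r\leq i(\beta,\gamma)\leq R\}.
\]
Then $Z/\Stab=[r,R]\times\cH$. By Lemma \ref{lem:uc}, or trivially if $f=1$, there is $\delta>0$ such that
\begin{equation}\label{eq:close}
|f(\langle\beta\rangle)-f(\langle\beta'\rangle)|\leq\varepsilon
\end{equation}
for any two points $(\beta,\gamma)$ and $(\beta',\gamma)$ of $Z$ at distance less than $\delta$.

Let $W\subseteq\cQ$ be the set of $q=(\beta,\lambda)$ such that $q$ and $\JS(X,\lambda)$ both have area in $(r,R)$ and are at distance less than $\delta$. It is open and contains $\JS(X,\lambda)$ for every $\lambda$ in the support of $u$. So there are finitely many non-empty open boxes $V_n\times U_n\subseteq W$ such that the $U_n$ cover this support. Write $u=\sum u_n$ with $0\leq u_n\in C_c(U_n)$, and choose $0\leq v_n\in C_c(V_n)$ with $\int v_n\,d\mu=1$. The function $\psi(\beta,\lambda):=\sum v_n(\beta)u_n(\lambda)$ is supported in $W$ and satisfies
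\begin{equation}\label{eq:marginal}
\int\psi(\beta,\lambda)\,d\mu(\beta)=u(\lambda)\quad\text{for every }\lambda.
\end{equation}

Suppose that $\va=\phi\vg$ and $\psi(\beta,\alpha/L)\neq0$. Apply $\phi^{-1}g_{-\log L}$ to the differentials $(\beta,\alpha/L)$ and $\JS(X,\alpha/L)=(\alpha^*/L,\alpha/L)$. The results are
\[
(\phi^{-1}\beta/L,\ \gamma)\quad\text{and}\quad(\phi^{-1}\alpha^*/L^2,\ \gamma).
\]
They lie in $Z$, since areas are unchanged. They are at distance less than $\delta$, by Proposition \ref{prop:metric}(2). So \eqref{eq:close} gives
\[
|f(\langle\beta,\va\rangle)-f(\langle\alpha^*,\va\rangle)|\leq\varepsilon.
\]
Multiply by $L^{-h}\psi(\beta,\alpha/L)$, integrate over $\beta$ using \eqref{eq:marginal}, and sum over $\va$.
\end{proof}

\subsection*{Unfolding averaged counts.}
The averaged count is an integral over a single unstable leaf, so its limit can be computed.

\begin{proposition}\label{prop:unfold}
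For every non-negative $\psi\in C_c(\cQ)$ and every bounded Borel function $f\geq0$ on $\cH$,
\[
\lim_{L\to\infty}I_L(\psi,f)=\frac{1}{b_g}\int\psi\,d\nu\int f\,d\sigma.
\]
\end{proposition}

\begin{proof}
Put $t:=\log L$ and $\Phi:=\sum_{\phi\in\Mod}\psi\circ\phi\in C_c(\cQ/\Mod)$. In the term of $I_L$ indexed by $\va=\phi\vg$, substitute $L\cdot\phi\beta$ for $\beta$. The Jacobian cancels the factor $L^{-h}$, and the term becomes
\[
\int_{\MF(\gamma)}\psi\big(\phi\,g_t(\beta,\gamma)\big)\,f(\langle\beta\rangle)\,d\mu(\beta).
\]
Apply \eqref{eq:unfold} with $\Gamma=\Stab$ and sum over the cosets $\phi\,\Stab$. This gives
\[
I_L(\psi,f)=\int_{\MF(\gamma)/\Stab}\Phi(g_t(\beta,\gamma))\,f(\langle\beta\rangle)\,d\mu(\beta).
\]

Let $R$ bound the area on the support of $\psi$. The integrand vanishes when $i(\beta,\gamma)>R$, and so does $\overline\Phi(i(\beta,\gamma))$. Let $\chi$ be a cutoff function for $\Stab$ on $\MF(\gamma)$, and set
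\[
w(\beta):=\chi(\beta)\,f(\langle\beta\rangle)\,\one_{(0,R]}(i(\beta,\gamma)).
\]
This function is integrable because $\sigma$ is finite. Proposition \ref{prop:leaf} and \eqref{eq:polar} now give
\[
\lim_{L\to\infty}I_L(\psi,f)=\int_0^\infty\overline\Phi(a)\,d(a^h)\int f\,d\sigma.
\]
By the definition of $\overline\Phi$ and \eqref{eq:unfold}, the first factor equals
\[
\frac{1}{b_g}\int_{\cQ/\Mod}\Phi\,d\nu=\frac{1}{b_g}\int_{\cQ}\psi\,d\nu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Given $\varepsilon>0$, take $\psi$ from Proposition \ref{prop:average}. Applying Proposition \ref{prop:unfold} to $f$ and to $1$ gives
\[
\limsup_{L\to\infty}\left|c_L(u,f)-\frac{1}{b_g}\int u\,d\mu\int f\,d\sigma\right|\leq\varepsilon\cdot\frac{\sigma(\cH)}{b_g}\int u\,d\mu.
\]
Let $\varepsilon\to0$.
\end{proof}

\subsection*{Simultaneous equidistribution.}
It remains to replace the weight $u$ by a sharp bound on extremal length and to pass from flat surfaces to their critical graphs.

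\begin{proof}[Proof of Theorem \ref{thm:main}]
The sets $B_\rho:=\{\lambda\in\MF\mid\Ext_X(\lambda)\leq\rho^2\}$ are compact by Theorem \ref{thm:HM}. They have measure $\rho^h\Lambda$, so the level sets of $\Ext_X$ are null.

Let $v\in C(\PMF)$ be non-negative and let $f$ be as in Theorem \ref{thm:count}. For $0<\rho<1$, the function $u(\lambda):=v([\lambda])\one_{B_1\setminus B_\rho}(\lambda)$ is bounded, compactly supported in $\MF\setminus\{0\}$, and continuous almost everywhere. Squeezing it between continuous functions shows that the conclusion of Theorem \ref{thm:count} holds for it.

Each $\alpha$ underlies at most $2^kk!$ ordered, oriented multi-curves. By \eqref{eq:thurston}, the number of $\va$ with $\alpha/L\in B_\rho$ is therefore at most $(2^kk!\,\rho^h\Lambda+o(1))L^h$. Letting $\rho\to0$, we obtain
\[
\lim_{L\to\infty}L^{-h}\sum_{\substack{\va\in\Mod\cdot\vg\\ \Ext_X(\alpha)\leq L^2}}v([\alpha])\,f(\langle\alpha^*,\va\rangle)=\frac{1}{b_g}\int v\,d\mu^X\int f\,d\sigma.
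\]
Taking $v=1$ and $f=1$ gives Mirzakhani's asymptotics, in the form
\[
\lim_{L\to\infty}\frac{s(X,\vg,L)}{L^h}=\frac{\Lambda\,\sigma(\cH)}{b_g}>0.
\]
Divide the first limit by the second. The products $v\otimes f$ with $f\in C_c(\cH)$ span a dense subspace of $C_0(\PMF\times\cH)$, so in the weak-$\star$ topology
\begin{equation}\label{eq:surfaces}
\lim_{L\to\infty}\frac{1}{s(X,\vg,L)}\sum_{\substack{\va\in\Mod\cdot\vg\\ \Ext_X(\alpha)\leq L^2}}\delta_{[\alpha]}\otimes\delta_{\langle\alpha^*,\va\rangle}=\frac{\mu^X}{\Lambda}\otimes\frac{\sigma}{\sigma(\cH)}.
\end{equation}

All of these measures, including the limit, are probability measures. By the continuous mapping theorem, the convergence is thus preserved by any map that is continuous almost everywhere for the limit measure. By Proposition \ref{prop:Kon}, the map $\mathrm{id}\times\Xi^1$ has this property and sends the limit to $(\mu^X/\Lambda)\otimes(\mathring\eta_\Kon/m_{\vg})$. In view of \eqref{eq:graph}, this proves the theorem.
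\end{proof}

\begin{remark}
The limit \eqref{eq:surfaces} is stronger than Theorem \ref{thm:main}, because a point of $\cH$ also records how the cylinders are glued. The proof of Proposition \ref{prop:Kon} shows that $\sigma$ is Lebesgue measure in the twist coordinates. So in the limit, given the critical graph and up to its symmetries, the relative twists $\tau_j/\ell_j\in\RR/\ZZ$ of $\JS(X,\alpha)$ are independent and uniformly distributed.
\end{remark}

\end{document}
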